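\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Kepler-Coulomb Billiards Integrable at a Single Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note determines the walls for which a Kepler-Coulomb billiard in the plane, on the sphere or in the hyperbolic plane has a first integral rational in the velocity on one energy level. Let $m$ be the mass factor, $\kappa$ the curvature and $E$ the energy. If $E^2+\kappa m^2\neq0$, the wall must consist of arcs of a confocal family focused at the center, and the billiard is then integrable at every energy. If $E^2+\kappa m^2=0$, there are further integrable analytic arcs, which we classify. We also show that an algebraic arc which is neither a focused conic nor a line admits no meromorphic first integral near a tangent direction, except at finitely many energies.
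\end{abstract}

\maketitle

\section{Introduction}

In \cite{Zhao}, Zhao proved that the Kepler-Coulomb problem, reflected at a line or at a circle around the center, defines an integrable billiard, in the plane and on the sphere. His proof explains by projective dynamics the first integral which Gallavotti and Jauslin \cite{GJ} had found for a model of Boltzmann. An ellipse with a focus at the center is also an integrable wall, by Panov \cite{Panov}. Takeuchi and Zhao \cite{TZ1,TZ2} extended these results to combinations of confocal conics focused at the center, on the three surfaces of constant curvature. All these walls are integrable at every energy. In \cite{TZ1} they also found planar walls of degree four which are integrable at energy zero.

Less is known about the converse. Baranzini, Barutello, De Blasi and Terracini \cite{BBDT} treat strictly convex analytic tables around an attractive center. They exclude analytic first integrals at high energy, apart from focused ellipses and at most one position of the center in any other table. Zhao \cite{Zhao0} treats a class of closed walls around the center at energy zero. Baranzini and Terracini \cite{BT} treat two attractive centers at non-negative energy. For billiards without potential, the walls with a polynomial first integral are known through the work of Bolotin, Bialy-Mironov \cite{BM} and Glutsyuk \cite{Gl1}, and Glutsyuk \cite{Gl2} extended this to rational integrals. That classification can be used for a Kepler billiard by letting the energy tend to infinity, but it gives no information at a general fixed energy.

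In this note we complete the theorem of \cite{Zhao} to a necessary and sufficient condition which holds at each energy separately. Theorem \ref{thm:main} states that, for $E^2+\kappa m^2\ne0$, a first integral rational in the velocity exists at the energy $E$ exactly when the wall consists of arcs of one confocal family. The integral may have any degree. The energy and the mass factor may have either sign, and the wall is any union of $C^1$ arcs, not necessarily closed or convex. In particular Boltzmann's setting, an open wall at negative energy, is included. The condition on $E$ is sharp, and Theorem \ref{thm:exc} treats the remaining energies. Theorem \ref{thm:an} passes from rational to local meromorphic integrals, for algebraic walls and all but finitely many energies. The results of \cite{BBDT,Zhao0} concern other classes of integrals and are not contained in ours.

Several of our tools come from billiards without potential. Proposition \ref{prop:F} is an analogue of the Hessian identities of Tabachnikov \cite{Tab} and Bialy-Mironov \cite{BM}. The use of quasi-homogeneous limits and barycenters is due to Glutsyuk and Shustin \cite{GS,Gl1}, and Lemma \ref{lem:conic} is a case of a result of \cite{Gl2}, of which we give a short proof. For the $SL_2$-symmetry of planar Kepler orbits of fixed energy, see Bor and Jackman \cite{BJ}. The new step is to attach to the wall a meromorphic function $J$, constant only for focused conics, and to show that a rational integral prevents $J$ from having an isolated zero.

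Section \ref{sec:2} describes the orbits of fixed energy and the reflection. Section \ref{sec:3} contains the classification, which rests on a rigidity statement proved in Section \ref{sec:4}. Meromorphic integrals are the subject of Section \ref{sec:5}, and Section \ref{sec:6} adds some remarks.

\section{Kepler-Coulomb Problems at Fixed Energy}\label{sec:2}

Let $M$ be the plane, the sphere or the hyperbolic plane, of curvature $\kappa=0,1,-1$. We call its geodesics lines. Take polar coordinates $(r,\theta)$ at the center $Z$ and put $\varrho=1/r,\ \cot r,\ \coth r$ respectively. The force function is $m\varrho$ with $m\neq0$. Write $n=(\cos\theta,\sin\theta)$ and $n^\perp=(-\sin\theta,\cos\theta)$. A velocity $v$ has radial component $v_r=dr(v)$ and angular momentum $L=d\theta(v)/(\varrho^2+\kappa)$. The energy and the Laplace-Runge-Lenz vector are
$$E=\tfrac12\bigl(v_r^2+(\varrho^2+\kappa)L^2\bigr)-m\varrho,\qquad A=(L^2\varrho-m)\,n-Lv_r\,n^\perp .$$
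The first integrals $E,L,A$ satisfy
\begin{equation}\label{eq:quadric}
|A|^2=m^2+2EL^2-\kappa L^4 .
\end{equation}

We fix $E$ and set
$$K=E+m\varrho,\qquad \delta=E^2+\kappa m^2 .$$
Let $\mathcal H\subset M$ be the region $0<K<\infty$. Over each of its points the velocities of energy $E$ form a circle. An orbit with $L\ne0$ has the equation $K=c+\langle B,n\rangle$, where $c=E+m^2/L^2$ and $B=mA/L^2$. Equation \eqref{eq:quadric} becomes $c^2-|B|^2=\delta$. In the local coordinates
$$u=K^{-1/2}\bigl(\cos\tfrac\theta2,\ \sin\tfrac\theta2\bigr)$$
the orbit is the conic $q(u)=1$, where $q(u)=(c+B_1)u_1^2+2B_2u_1u_2+(c-B_1)u_2^2$. Unoriented orbits are thus points of the complex surface of quadratic forms
$$Q=\{q:\ q_{11}q_{22}-q_{12}^2=\delta\}.$$
The affine function $\Delta(q)=\frac12\tr q-E$ equals $m^2/L^2$, and $A=mB/\Delta$. Hence $Q$ is birational to the quadric \eqref{eq:quadric} in the variables $(L^2,A)$. When $\delta=0$ we have $q=l^2$ for a linear form $l$, and the orbits are the straight lines $l(u)=1$.

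Denote the determinant of two vectors by $[\cdot,\cdot]$. Given $u$, choose $w$ with $[u,w]=1$ and consider the linear forms $X=[\cdot,w]$, $Y=[u,\cdot]$. The orbit through $u$ with direction $w+\xi u$ is
\begin{equation}\label{eq:pencil}
q=(X-\xi Y)^2+\delta Y^2 .
\end{equation}
Since $d\theta=2K[u,du]$, the value $d\theta(w+\xi u)$ does not depend on $\xi$. So $\Delta(q)=m^2/L^2$, as a polynomial in $\xi$, is proportional to the squared length of $w+\xi u$ in the metric of $M$. Its roots are the two isotropic directions. Therefore \emph{the reflection at a wall tangent to $w$ acts on $\xi$ as the projective involution which fixes $0$ and exchanges the roots of $\Delta$}. This involution preserves $\Delta/\xi^2$.

\begin{defi}
Let $\Omega\subset\mathcal H$ be open and connected. A \emph{rational integral} on $\Omega$ at the energy $E$ is a quotient $\Phi=F_1/F_2$ of polynomials in the velocity with continuous coefficients. We require that $F_2$ vanish identically on no velocity circle, and that $\Phi$ be constant, where $F_2\ne0$, along each orbit arc of energy $E$ in $\Omega$.
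\end{defi}

If $\Phi$ is not constant on the energy level, then one of the rational integrals $\Phi(v)+\Phi(-v)$ and $\Phi(v)\Phi(-v)$ is not constant. We may therefore restrict ourselves to integrals which are even in $v$. On each velocity circle they are rational functions of $\xi$, of degree at most some fixed $N$.

\begin{prop}\label{prop:rat}
If $\delta\neq0$, an even rational integral is a rational function $P$ on $Q$. If $\delta=0$ and $\theta$ is single-valued on $\Omega$, it is a rational function $P$ of $l$.
\end{prop}

\begin{proof}
Take a short orbit arc on which $LF_2\ne0$, and two points $e_1,e_2$ of it in the $u$-plane. The numbers $a=q(e_1)$ and $c=q(e_2)$ are coordinates on the nearby orbits, and $b=q(e_1,e_2)$ equals $\sqrt{ac-\delta'}$ with $\delta'=\delta[e_1,e_2]^2$. Fixing $a$ means fixing the point $e_1/\sqrt a$ of the orbit, and $b$ is then affine in $\xi$. The same holds for $c$. So $\Phi(a,c)$ is rational in $b$, of degree at most $N$, both for fixed $a$ and for fixed $c$.

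Choose distinct values $c_1,\dots,c_{2N+1}$ and put $b_i=\sqrt{ac_i-\delta'}$. The functions $\Phi(a,c_i)$ lie in the field $\mathbb F=\R(a,b_1,\dots,b_{2N+1})$. The linear equations $p_1(b_i)=\Phi(a,c_i)p_2(b_i)$ have a non-zero solution in polynomials $p_1,p_2\in\mathbb F[b]$ of degree at most $N$. Counting roots gives $\Phi=p_1/p_2$ for generic $a$. Thus the coefficients of $\Phi$, written as a reduced fraction in $b$ with monic denominator, belong to $\mathbb F$.

If $\delta=0$, then $\mathbb F=\R(\sqrt a)$, and $\Phi$ is rational in $l=(\sqrt a,b/\sqrt a)$. If $\delta\neq0$, the finite branch points of the coefficients are among the $\delta'/c_i$. A disjoint choice of the $c_i$ shows that there are none, so the coefficients are rational in $a$.

We have obtained $\Phi=P$ on an open subset of the energy level. This identity spreads along velocity circles by analyticity, and along orbits by invariance. Any two nearby points of $\Omega$ are joined by an orbit arc, so it holds over all of $\Omega$.
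\end{proof}

Now consider an analytic arc of wall which is \emph{non-radial}, meaning that $d\theta\neq0$ along it. We parametrize it by $t$ so that $[u,\dot u]=1$. From here on a dot denotes $d/dt$. Then $\ddot u=-Iu$ for a function $I$. With $w=\dot u$ we have $\dot X=IY$ and $\dot Y=-X$. The conic $X^2+IY^2=1$ osculates the wall. Writing it as $K=c+\langle B,n\rangle$ and taking its determinant, we get
\begin{equation}\label{eq:I}
I=K^2+2KK''-K'^2,\qquad {}'=d/d\theta .
\end{equation}
The derivative of $X^2+IY^2$ is $\dot IY^2$. So $I$ is constant exactly when the wall has an equation $\varrho=c_0+\langle b,n\rangle$ with constants $c_0\in\R$, $b\in\R^2$. We call such a curve a \emph{focused conic}. Centered circles and lines not through $Z$ are focused conics.

Let $\Pi(t,\xi)\in Q$ be the form \eqref{eq:pencil}, and let $\sigma$ be the reflection acting on $(t,\xi)$. We allow complex $t$ and $\xi$, and put
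$$\gamma(t)=\Pi(t,0),\qquad \Delta_0=\Delta\circ\gamma,\qquad J=I-\delta .$$
Thus $\gamma$ is the curve of orbits tangent to the wall, and $J$ vanishes where such an orbit osculates it. On the real wall $\Delta_0>0$. For the rest of this section let $\delta\ne0$ and $J\not\equiv0$. Then
\begin{equation}\label{eq:Pi}
\dot\gamma=2JXY=-J\frac{d}{dt}Y^2,\qquad \Pi=\gamma-\frac{\xi}{J}\dot\gamma+\xi^2Y^2,\qquad
\sigma:\ \frac1\xi\mapsto\frac{\dot\Delta_0}{J\Delta_0}-\frac1\xi .
\end{equation}
With $X_\xi=X-\xi Y$ we compute
$$\partial_\xi\Pi=-2X_\xi Y,\qquad \partial_t\Pi=2(J+\xi^2)X_\xi Y+2\xi(X_\xi^2-\delta Y^2).$$
The basis $(X_\xi,Y)$ is unimodular. Hence an $SL_2$-invariant area form $\omega_0$ on $Q$ can be normalized by $\Pi^*\omega_0=\xi\,dt\wedge d\xi$.

Along $\xi=0$ the kernel of $d\Pi$ is spanned by $\partial_t+J\partial_\xi$. Where $J\ne0$, the map $\Pi$ is therefore a fold. Its two sheets are exchanged by an involution
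$$\iota(t,\xi)=\bigl(t+a_1\xi+O(\xi^2),\ -\xi+a_2\xi^2+O(\xi^3)\bigr),\qquad a_1=-2/J .$$
The invariance of $\xi\,dt\wedge d\xi$ gives $a_2=\dot a_1/3$. The billiard map near the tangent directions is $T=\sigma\circ\iota$, so
\begin{equation}\label{eq:T}
T(t,\xi)=\Bigl(t-\frac{2\xi}{J}+O(\xi^2),\ \ \xi-\Bigl(\frac{2\dot J}{3J}+\frac{\dot\Delta_0}{\Delta_0}\Bigr)\frac{\xi^2}{J}+O(\xi^3)\Bigr).
\end{equation}
This determines the leading term of any first integral:

\begin{prop}\label{prop:F}
Let $P$ be non-constant and meromorphic near a point of $\gamma$, with $P\circ\Pi$ invariant under $\sigma$. After a M\"obius transformation of its values, $P$ vanishes on $\gamma$. Near a generic point of $\gamma$ it is then a power of a holomorphic function $F$ with $dF\neq0$. The function $F\circ\Pi=f(t)\xi^2+O(\xi^3)$ is $T$-invariant, and $f^3J^2\Delta_0^3$ is a non-zero constant.
\end{prop}

\begin{proof}
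Near a generic point of $\gamma$, either $P$ or $1/P$ is holomorphic. Its $\xi$-derivative vanishes at $\xi=0$ by invariance, hence so does its $t$-derivative. So $P$ is constant on $\gamma$, and $F$ exists. We have $f\ne0$ because $\Pi$ is a fold. The map $T$ multiplies $F\circ\Pi$ by a root of unity, which is $1$ by \eqref{eq:T}. The terms in $\xi^3$ then give $\dot f/f=-2\dot J/(3J)-\dot\Delta_0/\Delta_0$.
\end{proof}

\section{Billiard Models Integrable at a Single Energy}\label{sec:3}

A \emph{wall} is a non-empty union $\B\subset\partial\Omega\cap\mathcal H$ of regular $C^1$ arcs. As in \cite{Zhao}, orbits need not return to the wall. We call the billiard \emph{rationally integrable at the energy $E$} if there is a rational integral $F_1/F_2$ on $\Omega$, non-constant on this energy level, which is preserved by the reflections at $\B$. Here the coefficients are assumed continuous up to $\B$, with $F_2\not\equiv0$ on the velocity circles over $\B$. Polynomial integrals are the case $F_2=1$.

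To the focused conic $\varrho=c_0+\langle b,n\rangle$ we attach the non-zero first integral
\begin{equation}\label{eq:G}
G=(|b|^2-c_0^2-\kappa)L^2-2\langle b,A\rangle .
\end{equation}
At the points of the conic, substituting the expressions of $E$ and $A$ gives
\begin{equation}\label{eq:square}
G+2E+2mc_0=\bigl(v_r+\langle b,n^\perp\rangle L\bigr)^2 .
\end{equation}
Since $d\varrho=-(\varrho^2+\kappa)dr$, the linear form on the right vanishes on the tangent of the conic. It only changes sign at a reflection, so $G$ is preserved. This is the known integrability of these walls \cite{Zhao,TZ1,TZ2}.

For $G=\alpha L^2+\langle\beta,A\rangle$ with real $(\alpha,\beta)\ne0$, the \emph{confocal family} of $G$ consists of
\begin{itemize}
\item the focused conics whose integral \eqref{eq:G} is proportional to $G$;
\item the lines through $Z$ whose mirror symmetry sends $G$ to $\pm G$.
\end{itemize}
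In the plane these conics have the second focus $-\beta/\alpha$, which lies at infinity if $\alpha=0$. If $\beta=0$, all lines through $Z$ belong to the family. Otherwise the line along $\beta$ does, and so does its perpendicular when $\alpha=0$.

\begin{theo}\label{thm:main}
Let $E^2+\kappa m^2\neq0$. For a Kepler-Coulomb billiard in the plane, on the sphere or in the hyperbolic plane, the following are equivalent:
\begin{enumerate}
\item it is rationally integrable at the energy $E$;
\item for some non-zero $G=\alpha L^2+\langle\beta,A\rangle$, each arc of $\B$ lies in a member of the confocal family of $G$;
\item for some such $G$, the function $G^2$ is a first integral at every energy.
\end{enumerate}
\end{theo}

The main ingredient is the following statement, proved in Section \ref{sec:4}.

\begin{prop}\label{prop:rigid}
Let $\delta\ne0$. Suppose that along a non-radial analytic arc $P\circ\Pi$ is $\sigma$-invariant, for a non-constant rational function $P$ on $Q$. Then $I$ is constant.
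\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have just seen that (2) implies (3). Also (3) implies (1), since the quadric \eqref{eq:quadric} contains no piece of a plane. Assume (1) and let $P$ be given by Proposition \ref{prop:rat}.

\emph{Regularity of the wall.} In the variables $(\theta,K,K')$ we can write $P=P_1/P_2$, where $P_1,P_2$ are polynomials in $K,K'$ whose coefficients are trigonometric polynomials. The polynomial $P_2\partial_{K'}P_1-P_1\partial_{K'}P_2$ is not zero, since a first integral depending only on the position is constant. It vanishes along the non-radial parts of the wall, since the tangent direction is a fixed point of an involution preserving $P$.

Given a non-radial subarc, take a non-zero polynomial $W(\theta,K,K')$ of this kind, of least total degree in $(K,K')$, which vanishes on some smaller subarc. By minimality, $\partial_{K'}W\ne0$ at some point of the latter, or $\partial_KW\ne0$ if $W$ does not involve $K'$. Near this point the wall solves an analytic differential equation or a regular analytic equation, so it is analytic. By Proposition \ref{prop:rigid}, a dense open subset of each arc of $\B$ consists of pieces of focused conics and of lines through $Z$. If no conic occurs, (2) holds with $G=L^2$.

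\emph{The integrals of a focused conic.} Take a conic piece, with its integral $G$. We claim that $dP\wedge dG=0$ on $Q$. As $I$ is constant, $u(t+h)=Cu+S\dot u$ with $C=\cos(\sqrt I h)$ and $S=\sin(\sqrt I h)/\sqrt I$ (read $S=h$ if $I=0$). For $q=\Pi(t,\xi)$,
$$q(u(t+h))-1=S\bigl((\xi^2-J)S-2\xi C\bigr).$$
The second factor has the root $h(\xi)=-2\xi/J+O(\xi^2)$ if $J\neq0$, and the root $h(\xi)=\pi/(2\sqrt\delta)-\xi/(2\delta)+O(\xi^2)$ if $J=0$. The $h$-derivative of the product is $-2\xi$ at $h=0$, and it is $2\xi$ at this root. Hence $\Pi(t+h(\xi),-\xi)=\Pi(t,\xi)$.

Apply $(t,\xi)\mapsto\sigma(t+h(\xi),-\xi)$ twice and subtract $2h(0)$ from $t$, which changes $u$ at most by a sign. At a generic point $(t_0,0)$ we obtain a germ which fixes this point and preserves $(P,G)\circ\Pi$. Its differential is unipotent and is not the identity, because $h'(0)\ne0$. So the germ has infinite order. If $dP\wedge dG\neq0$, the generic fibers of the algebraic map $(P,G)\circ\Pi$ would have bounded cardinality near $(t_0,0)$, and the germ would have finite order. This proves the claim.

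\emph{Confocality.} The integral $\tilde G$ of any other conic piece now satisfies $dG\wedge d\tilde G=0$ on the quadric \eqref{eq:quadric}. For $\delta\ne0$ no constant non-zero vector is everywhere tangent to this quadric. So the linear forms $G$ and $\tilde G$ are proportional. For a piece of a line through $Z$, the mirror symmetry in this line preserves $P$ on all orbits meeting the piece, hence on $Q$. By the same argument it sends $G$ to a multiple of $G$, that is, to $\pm G$. All pieces thus lie in the confocal family of $G$. By continuity $G^2$ is preserved at every point of $\B$.

\emph{Each arc lies in one member.} We have
$$G=(\alpha+\varrho\langle\beta,n\rangle)L^2-\langle\beta,n^\perp\rangle Lv_r-m\langle\beta,n\rangle .$$
On a velocity circle with angle $\varphi$ this is $g_0+g_1\cos2(\varphi-\varphi_0)$. Here $g_1=0$ only where the coefficients of $L^2$ and $Lv_r$ both vanish, which happens at no more than two points. Elsewhere the invariance of $G^2$ forces the tangent of the wall to have the angle $\varphi_0$ modulo $\pi/4$. There the arc is an integral curve of an analytic line field, so it is analytic and stays in one member. By \eqref{eq:square} no conic of the family passes through a point with $g_1=0$. An arc through such a point therefore lies, on both sides, in the line joining it to $Z$.
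\end{proof}

The case $\delta=0$ occurs, with $\mathcal H$ non-empty, only for an attractive center: at $E=0$ in the plane, and at $E=\pm m$ in the hyperbolic plane. In the plane the walls described next are those found in \cite{TZ1}.

\begin{theo}\label{thm:exc}
Let $E^2+\kappa m^2=0$. Let $\B$ be an analytic arc, with $\theta$ single-valued on $\Omega\cup\B$. The billiard is rationally integrable at the energy $E$ if and only if $\B$ lies in a conic or a straight line of the $u$-plane.
\end{theo}

\begin{proof}
We use \cite[Theorem 1.16]{Gl2}, which states the following. Let each tangent line of a non-linear $C^4$ germ of a plane curve carry a non-trivial projective involution fixing the point of tangency. If a non-constant rational function is invariant under all these involutions, then the germ lies in a conic.

Suppose that the billiard is rationally integrable and that $\B$ is not straight in the $u$-plane. On a non-radial subarc with $I\ne0$, the dual curve $X(t)$ is regular and non-linear, with tangent lines $\{X-\xi Y\}$. The quoted theorem applies to the involutions $\sigma$ and the function $P$ of Proposition \ref{prop:rat}. So the dual curve is a conic, and so is $\B$.

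Conversely, a straight line through $u=0$ preserves $L^2$. For another straight line $l_0(u)=1$, let $\Lambda(l)$ be the square of a non-zero affine function vanishing at $l_0$. For a non-degenerate conic, let $\Lambda(l)=0$ be the dual conic. In both cases $\Lambda(X-\xi Y)$ is a multiple of $\xi^2$. So the non-constant function $L^2\Lambda=m^2\Lambda/\Delta$ is preserved by the reflections. It is quadratic in the velocity, since $Ll$ is linear in it.
\end{proof}

The focused conics are the conics of the $u$-plane centered at $u=0$. Hence Theorem \ref{thm:main} fails at each of these energies.

\section{Rigidity of the Wall of Reflection}\label{sec:4}

We prove Proposition \ref{prop:rigid} by contradiction, assuming that $J$ is not constant. By Proposition \ref{prop:F} we may suppose that $P$ vanishes on $\gamma$, so $\gamma$ lies in an algebraic curve. By \eqref{eq:Pi}, the vectors $p$ satisfying
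\begin{equation}\label{eq:four}
\gamma(p)=1,\qquad \dot\gamma(p)=0
\end{equation}
are $\pm u$ and $\pm\dot u/\sqrt\delta$. Hence $u$ also describes an algebraic curve. On its compact Riemann surface $u$, $dt=[u,du]$ and $J$ are meromorphic, and the invariance of $P\circ\Pi$ persists by analytic continuation. Being non-constant, $J$ has a zero there.

Let $s$ be a local parameter at this zero, and write $\ord$ for the order at $s=0$. Put
$$k=\ord J>0,\qquad k_0=\ord\Delta_0,\qquad j=Js\frac{dt}{ds},\qquad \xi=j\eta .$$
In the variables $(s,\eta)$ the formulas \eqref{eq:Pi} become
\begin{equation}\label{eq:Pis}
d\gamma=-J\,d(Y^2),\qquad \Pi=\gamma-\eta s\frac{d\gamma}{ds}+\eta^2j^2Y^2,\qquad \sigma:\ \frac1\eta\mapsto\frac{s}{\Delta_0}\frac{d\Delta_0}{ds}-\frac1\eta .
\end{equation}
The first lemma does not involve $P$.

\begin{lem}\label{lem:normal}
There are affine functions $x_1,x_2$ on $Q$ and an integer $\nu\geq1$ such that
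\begin{equation}\label{eq:normal}
x_i\circ\Pi=s^{w_i}\bigl(1-w_i\eta+O(s)\bigr)
\end{equation}
for bounded $\eta$, where $w_1\neq0$ and
$$\text{\rm (a)}\ \ (w_1,w_2)=(k+\nu,\,k+2\nu)\qquad\text{or}\qquad\text{\rm (b)}\ \ (w_1,w_2)=(k-2\nu,\,k+2\nu).$$
The involutions $\iota,\sigma$ are holomorphic at $(s,\eta)=(0,0)$. With $\lambda=(w_1+w_2)/3-k_0/2$,
\begin{equation}\label{eq:Ts}
T(s,\eta)=\bigl(s(1-2\eta+O(\eta^2)),\ \eta+(2\lambda+O(s))\eta^2+O(\eta^3)\bigr).
\end{equation}
\end{lem}

\begin{proof}
We are free to use complex unimodular linear coordinates in the $u$-plane. The entries of $Y^2$ with indices $11$, $12$, $22$ are $u_2^2$, $-u_1u_2$, $u_1^2$.

(a) Suppose that $dt$ is holomorphic at $s=0$, of order $\nu-1$. The linear system $du=\dot u\,dt$, $d\dot u=-Iu\,dt$ has holomorphic coefficients. So $u$ and $\dot u$ are holomorphic, and we may assume $u(0)=(1,0)$, $\dot u(0)=(0,1)$. Then $\ord u_2=\nu$ and $\ord j=k+\nu$. By \eqref{eq:Pis}, the functions $q_{12}$ and $q_{11}-1$ have the orders $k+\nu$ and $k+2\nu$ along $\gamma$. We take multiples of them as $x_1,x_2$.

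(b) Suppose that $dt$ has a pole. Choose coordinates with $\ord u_1<\ord u_2$, so that $dt$ has order $\ord u_1+\ord u_2-1$. If the pole were not simple, $d/dt$ would raise orders and $I=-\ddot u_1/u_1$ would vanish at $s=0$. This is impossible, since $I(0)=\delta\ne0$. So $\ord u_2=-\ord u_1=:\nu$ and $\ord j=k$.

The entry $\gamma_{11}=\dot u_2^2+\delta u_2^2$ vanishes at $s=0$, so by \eqref{eq:Pis} it has order $k+2\nu$. The form $d\gamma_{22}$ has order $k-2\nu-1$ and no residue, whence $k\neq2\nu$. If $k>2\nu$, a substitution $u_1\mapsto u_1+\mathrm{const}\cdot u_2$ makes $\gamma_{22}(0)=0$, because $\gamma_{12}(0)^2=-\delta\neq0$. In either case $\ord\gamma_{22}=k-2\nu$. We take multiples of $q_{22}$ and $q_{11}$ as $x_1,x_2$.

In both cases the term $\eta^2j^2Y^2$ contributes to $x_i$ only in order greater than $w_i$, which gives \eqref{eq:normal}. The remaining entry of $q$ is a power series. It is $q_{22}=(\delta+q_{12}^2)/q_{11}$, a series in $x_1,x_2$, in case (a). It is $q_{12}=\sqrt{q_{11}q_{22}-\delta}$, a series in the product $x_1x_2=O(s^{2k})$, in case (b).

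From now on we choose $s$ so that $x_1\circ\gamma=s^{w_1}$, and write $\psi=x_2\circ\gamma$. Put $s_1=(x_1\circ\Pi)^{1/w_1}=s(1-\eta+O(\eta^2))$. The function $s^{-w_2}(x_2\circ\Pi-\psi(s_1))$ is holomorphic and, by \eqref{eq:Pis}, divisible by $\eta^2$. At $s=0$ it equals $-\frac12w_2(w_2-w_1)\eta^2+O(\eta^3)$. So there are local coordinates $(s_1,\eta_1)$ at $(0,0)$, with $\eta_1/\eta$ a unit, in which $\Pi$ reads
\begin{equation}\label{eq:fold}
x_1=s_1^{w_1},\qquad x_2=\psi(s_1)+s_1^{w_2}\eta_1^2 .
\end{equation}
Thus $\iota$ is $\eta_1\mapsto-\eta_1$. The map $\sigma$ is holomorphic by \eqref{eq:Pis}. Finally \eqref{eq:Ts} follows from \eqref{eq:T}, since $\ord j-k/3=(w_1+w_2)/3$ in both cases.
\end{proof}

Give $x_i$ the weight $w_i$. By the proof above, a polynomial on $Q$ expands in monomials in $x_1,x_2$, with finitely many terms below any given weight. So $P$ has a leading part $\hat P$, a quasi-homogeneous rational function of some weight $w$. It is the product of a Laurent monomial and a rational function of
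$$\zeta=x_1^{w_2/g}x_2^{-w_1/g},\qquad g=\gcd(w_1,w_2).$$
We regard such expressions as functions of $h=1/\eta$ through $x_i=1-w_i/h$. Then $P\circ\Pi=s^w(\hat P(h)+O(s))$. By \eqref{eq:Pis}, $\hat P$ is invariant under
$$\sigma_0(h)=k_0-h .$$
The zeros and poles of $\zeta(h)$ are the three \emph{marked points} $w_0=0$, $w_1$, $w_2$. Moreover
\begin{equation}\label{eq:zeta}
\frac{d\zeta}{\zeta}=\mathrm{const}\cdot\frac{\eta\,d\eta}{x_1x_2},\qquad
\zeta-1=\mathrm{const}\cdot\eta^2\bigl(1+\tfrac23(w_1+w_2)\eta+O(\eta^2)\bigr),
\end{equation}
with non-zero constants. So the only unmarked critical point of $\zeta$ is $h=\infty$, a double point of $\zeta^{-1}(1)$. Let $e(h)$ denote the local degree of $\zeta$.

\begin{lem}\label{lem:conic}
We are in case {\rm (b)}, with $(w_1,w_2)=(4\nu,8\nu)$.
\end{lem}

\begin{proof}
Since $k,\nu>0$, this is the only case in which the marked points are equally spaced. Suppose that they are not. The two gaps between them, divided by $g$, are then coprime integers $a>b\ge1$, and $\zeta$ has degree $d=a+b\geq3$.

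\emph{The center of $\sigma_0$.} The leading part $\hat\Delta$ is a polynomial in $x_1,x_2$, and it has degree at most $2$ in $\eta$. A factor $\zeta-z$ with $z\neq0$ would give it $d$ zeros. So $\hat\Delta$ is a monomial of degree at most $2$. Thus for some $i,i'\in\{0,1,2\}$,
$$\hat\Delta=\mathrm{const}\cdot(h-w_i)(h-w_{i'})/h^2,\qquad k_0=w_i+w_{i'} .$$
The center $h_0$ of the symmetry $\sigma_0$ is therefore a marked point or the midpoint of two of them.

\emph{An invariant mass distribution.} We construct a finitely supported function $\mu\ge0$ on the $\zeta$-sphere, with $\mu(1)>0$, such that $e(h)\mu(\zeta(h))$ is $\sigma_0$-invariant. Subtracting a constant from $P$ if necessary, we may assume in this proof that $\hat P$ is not a constant. If $w=0$, then $\hat P$ is a function of $\zeta$. We let $\mu$ be the multiplicity with which this function takes the value that it has at $\zeta=1$.

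Let $w\neq0$, and let $N$ be the order of $\hat P$ at $\eta=0$. By \eqref{eq:zeta},
$$\hat P=\mathrm{const}\cdot\eta^N\Bigl(1+\bigl(\tfrac N3(w_1+w_2)-w\bigr)\eta+O(\eta^2)\Bigr).$$
As $\hat P$ is even in $h-k_0/2$, the coefficient of $\eta$ in the bracket is $Nk_0/2$. So $w=N\lambda$, and $N\ne0$. Replacing $P$ by $1/P$ if necessary, we assume $N>0$. The first factor of the $2N$-differential
$$\Theta=\frac{(x_1x_2)^{2N}}{\hat\Delta^{3N}\hat P^{6}}\Bigl(\frac{d\zeta}{\zeta}\Bigr)^{2N}$$
has weight $6N\lambda-6w=0$. So $\Theta$ is defined on the $\zeta$-sphere. By \eqref{eq:zeta},
$$\zeta^*\Theta=\mathrm{const}\cdot\frac{dh^{2N}}{\bigl((h-w_i)(h-w_{i'})\bigr)^{3N}\hat P^6}.$$
This differential is $\sigma_0$-invariant and has order $-4N$ at $h=\infty$. Since
$$\ord_h\zeta^*\Theta+2N=e(h)\,(\ord_{\zeta(h)}\Theta+2N),$$
the function $\mu(z)=\max(0,-\ord_z\Theta-2N)$ has the required properties.

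\emph{The barycenter.} Normalize $\mu(1)=1$ and put $\mu_*=\sum_{z\neq1}\mu(z)$. After a real affine change of $h$, and inverting $\zeta$ if necessary, we have
$$\zeta=(h+a)^b(h-b)^a\,h^{-d}=1-\tfrac12abd\,h^{-2}+\tfrac13abd(a-b)\,h^{-3}+\cdots .$$
The $d$ points of any fiber other than $\zeta^{-1}(1)$, counted with multiplicity, have sum zero. The $d-2$ finite points of $\zeta^{-1}(1)$ are simple and have sum $\frac23(a-b)$. The masses $e(h)\mu(\zeta(h))$ at the finite points have the barycenter $h_0$, so
\begin{equation}\label{eq:bary}
h_0\,(d-2+\mu_*d)=\tfrac23(a-b).
\end{equation}
As $a-b\le d-2$, we get $0<h_0\le\frac23$. But $h_0$ is one of $-a,\ 0,\ b,\ -\frac a2,\ \frac b2,\ \frac{b-a}2$. Hence $b=1$ and $h_0=\frac12$, and \eqref{eq:bary} gives $\mu_*=(d-2)/(3d)<1$.

Now $\sigma_0$ exchanges $0$ and $1$. All other finite points have $e=1$, and among them those of mass $1$ are exactly the $d-2$ points of $\zeta^{-1}(1)$. So $\sigma_0$ permutes these points, and their mean is $\frac12$. Since $a-b=d-2$, their mean is also $\frac23$, a contradiction.
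\end{proof}

The remaining case cannot be excluded by leading parts. We show instead that $\gamma$ is multiply covered. Put $\ell=4\nu$ and $\varepsilon=e^{2\pi i/\ell}$.

\begin{lem}\label{lem:cover}
We have $\gamma(\varepsilon s)=\gamma(s)$.
\end{lem}

\begin{proof}
It suffices to prove $\psi(\varepsilon s)=\psi(s)$. If this fails, the difference has order $2\ell+p$, where $p>0$ is not divisible by $\ell$. By \eqref{eq:fold}, $\Pi$ equals $\gamma(\varepsilon s_1)$ along a curve $\eta_1^2=s_1^p\cdot\text{unit}$.

Recall that $P$ vanishes on $\gamma$. Write $P\circ\Pi$ as a reduced fraction of holomorphic germs at $(0,0)$. Its numerator $W$ is divisible by the equation of this curve. Give $s$ the weight $2$ and $\eta$ the weight $p$. The part $W_0$ of $W$ of lowest weight is then divisible by a binomial $\eta^2-\mathrm{const}\cdot s^p$, so it contains at least two monomials.

As $T$ preserves $P\circ\Pi$, we have $W\circ T=UW$ with a unit $U$. By \eqref{eq:Ts}, $U=1$ on $\eta=0$. The terms of lowest weight in $W\circ T-W=(U-1)W$ give
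$$2\,(-s\partial_s+\lambda\eta\partial_\eta)W_0=\partial_\eta U(0,0)\,W_0 .$$
So the monomials of $W_0$ also have equal weights when $s,\eta$ are given the weights $-1,\lambda$. This forces $p=-2\lambda=k_0-2\ell$.

On the other hand, $\Delta$ is a linear combination of $1$, $x_1$, $x_2$ and $q_{12}-\gamma_{12}(0)$. Along $\gamma$ these have the orders $0,\ell,2\ell,3\ell$. So $\ell$ divides $k_0$, and hence $p$, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:rigid}]
By Lemma \ref{lem:cover}, the vector $u^*(s)=u(\varepsilon s)$ satisfies \eqref{eq:four}. It is not $\pm u$, because $u_1^*/u_1$ tends to $\varepsilon^{-\nu}=-i$. Hence $u^*=\dot u/\sqrt\delta$ for one choice of the root. Differentiating, we find that the corresponding quantities for $u^*$ are
$$dt^*=\frac I\delta\,dt,\qquad I^*=\frac{\delta^2}I,\qquad J^*=-\frac{\delta J}{I},\qquad \Delta_0^*=\Delta_0 .$$
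So $s\mapsto\varepsilon s$ multiplies the cubic differential $J^2\Delta_0^3\,dt^3$ by $I/\delta$.

Near a generic point $\gamma(s)=\gamma(\varepsilon s)$, take $F$ as in Proposition \ref{prop:F} and write $\omega_0=\vartheta\wedge dF$ with a holomorphic $1$-form $\vartheta$. From $\Pi^*\omega_0=\xi\,dt\wedge d\xi$ we get $\gamma^*\vartheta=dt/(2f)$. Thus $(\gamma^*\vartheta)^3$ is a non-zero constant multiple of $J^2\Delta_0^3\,dt^3$ near $s$, and likewise near $\varepsilon s$. By Lemma \ref{lem:cover}, the map $s\mapsto\varepsilon s$ preserves $\gamma^*\vartheta$. Therefore $I$ is constant, contrary to our assumption.
\end{proof}

\section{Meromorphic First Integrals for Algebraic Walls}\label{sec:5}

We now drop the assumption of rationality. A \emph{local meromorphic integral} at the energy $E$ is a quotient of real analytic functions, defined on the energy level near one non-zero velocity tangent to the wall, which is preserved by the motion and by the reflection. We call an analytic arc \emph{algebraic} if $\varrho$ and $e^{i\theta}$ satisfy a polynomial relation along it. This holds for arcs of algebraic curves in the plane, on the sphere and on the hyperboloid.

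\begin{theo}\label{thm:an}
Let $\B$ be an algebraic arc which lies neither in a focused conic nor in a line through $Z$. For all but finitely many energies, every local meromorphic integral is constant.
\end{theo}

The proof reduces the question to a difference equation. It involves the polynomial $\chi(\tau)=\tau^2+\tau-2$, and describes a correspondence of the type studied by Bullett and Penrose \cite{BP}.

\begin{lem}\label{lem:diff}
No function $\tau(x)=1+\frac3{5x}+O(x^{-2})$, holomorphic near $x=\infty$, satisfies
\begin{equation}\label{eq:diff}
\chi(\tau(x+1))+\chi(1/\tau(x))=0 .
\end{equation}
\end{lem}

\begin{proof}
Suppose first that such a function extends meromorphically to $\C$, so that it is rational. By \eqref{eq:diff}, its poles are its zeros shifted by $1$, with the same multiplicities. Then $\tau=1+(\deg\tau)/x+O(x^{-2})$, and $\deg\tau$ cannot be $3/5$.

So there is a largest half-plane $\operatorname{Im}x>y_0$ to which $\tau$ extends meromorphically, with a singular point $x_0$ on its boundary. For integers $i$, put $\tau_i(z)=\tau(x_0+i+z)$, where $\operatorname{Im}z>0$. These functions are meromorphic at $z=0$ for large $|i|$. By \eqref{eq:diff} they are convergent Puiseux series for all $i$. Let $i_1\le i_2$ be the first and the last index for which $\tau_i$ is not meromorphic.

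The function $(\tau_{i_1}+\frac12)^2=\frac94-\chi(1/\tau_{i_1-1})$ is meromorphic, and its order must be odd. A pole of the right side has even order. Hence $y_1=\tau_{i_1}+\frac12$ vanishes at $z=0$ and is odd in $\sqrt z$. In the same way $y_2=1/\tau_{i_2}+\frac12$ vanishes at $z=0$ and is odd in $\sqrt z$. In particular $\tau_{i_1}(0)=-\frac12$ and $\tau_{i_2}(0)=-2$.

The roots of $\chi$ are $1$ and $-2$. So the values $\tau_i(0)$ after $i_1$ begin with $N\geq0$ ones, followed by $-2$. If $|\tau_i(0)|>1$, then $\operatorname{Re}\chi(1/\tau_i(0))<0$, so $\operatorname{Re}\chi(\tau_{i+1}(0))>0$. This implies $|\tau_{i+1}(0)|>1$ and $\tau_{i+1}(0)\neq-2$. So the value $-2$ does not occur again, and $i_2=i_1+N+1$.

We now add the equations $1/\chi(1/\tau_i)+1/\chi(\tau_{i+1})=0$ for $i_1\le i<i_2$. We have
$$\frac1{\chi\bigl(1/(y-\frac12)\bigr)}=\frac1{12y}-\frac5{18}+O(y),\qquad
\frac1{\chi(\tau)}+\frac1{\chi(1/\tau)}=-\frac{\tau^2+3\tau+1}{(\tau+2)(2\tau+1)},$$
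and the last expression equals $-\frac59$ at $\tau=1$. The sum gives
$$\frac1{12y_1}+\frac1{12y_2}\longrightarrow\frac59(N+1)\qquad(z\to0).$$
The left side is odd in $\sqrt z$, so it cannot have a finite non-zero limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:an}]
\emph{A simple zero of $J$.} Put $H=\varrho+\varrho''$ and $S=\varrho'^2+\varrho^2+\kappa$. These are non-zero meromorphic functions on the compact Riemann surface of $\B$, and $H$ is not constant by hypothesis. From \eqref{eq:I} we get
$$J=2mH(E-E_0),\qquad E_0=\frac{mS}{2H}-m\varrho,\qquad E_0'=-\frac{mSH'}{2H^2}.$$
Also $\Delta_0=m^2S/(2K)$. The function $E_0$ is non-constant and does not depend on $E$. Outside a finite set of points, $\theta$ is a local coordinate, $\varrho$ is holomorphic and $SHH'\neq0$. We exclude the values of $E_0$ on this set, and the energies with $\delta=0$. For any other $E$ there is a point, in general complex, with $E_0=E$. At this point $J$ has a simple zero, $K=mS/(2H)\ne0$ and $\Delta_0\neq0$.

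Fix such an energy and assume that a non-constant local meromorphic integral exists. Let $\mathcal C$ be the Riemann surface of the algebraic curve $u$, without the finitely many points where $u$ has a pole or where $dt$, $J$ or $\Delta_0$ vanishes. It is connected, $T$ is holomorphic near $\mathcal C\times\{0\}$, and the zero of $J$ just found gives a puncture of $\mathcal C$.

\emph{Complex iterates.} By \eqref{eq:T}, the operator $T^*-1$ raises the order in $\xi$. The binomial formula then gives
\begin{equation}\label{eq:Tz}
T^z(t,\xi)=\sum_{i\ge0}c_i(t,z)\,\xi^i\qquad(z\in\mathbb Z),
\end{equation}
where $c_i$ is holomorphic in $t$ and is a polynomial in $z$ of degree at most $i$. This defines $T^z$ formally for complex $z$, independently of coordinates; it is the formal flow of the interpolating Hamiltonian of \cite{MM}. Call a point of $\mathcal C$ \emph{good} if the series converges near it for small $\xi$, uniformly for $|z|\le1$. The good points form an open set.

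This set is not empty. Indeed, the integral defines a meromorphic function $P$ near a point of $\gamma$, and Proposition \ref{prop:F} provides $F$. The form $\omega=\xi\,(\Delta\circ\Pi)^{-3/2}dt\wedge d\xi$ is invariant under $\iota$. It is also invariant under $\sigma$, which changes the signs of $dt\wedge d(1/\xi)$ and of $\sqrt{\Delta\circ\Pi}/\xi$. The Hamiltonian vector field of $F\circ\Pi$ for $\omega$ is holomorphic, non-zero on $\xi=0$, and preserved by $T$. Choose coordinates $(x,y)$ with $y=\sqrt{F\circ\Pi}$ in which it is $\partial_x$. Then $T=(x+g(y),y)$ with $g(0)=0$, and $T^z=(x+zg(y),y)$ converges.

\emph{All points are good.} Let $t_*\in\mathcal C$ be a limit of good points. Near $(t_*,0)$, the maps $T^{\pm1}$ change $t$ by $O(\xi)$ and $1/\xi$ by $O(1)$. So there is $\rho>0$ such that $T^N(t,\xi)$ stays in a fixed bidisc whenever $t$ is near $t_*$, $N\in\mathbb Z$ and $(|N|+1)|\xi|\le4\rho$.

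Take a good point $t_0$ near $t_*$. For real $z$ write $T^z=T^{\lfloor z\rfloor}\circ T^{z-\lfloor z\rfloor}$. If $R=R(t_0)$ is large, this shows that $T^z(t_0,\xi)$ is holomorphic and uniformly bounded on the disc $|\xi|\le\rho/\sqrt{z^2+R^2}$. Cauchy's estimate bounds $c_i(t_0,z)/(z\pm\sqrt{-1}\,R)^i$ by $C\rho^{-i}$ on the real line. The maximum principle in the two half-planes then gives
$$|c_i(t_0,z)|\le C\rho^{-i}(|z|+R)^i\qquad(z\in\C).$$
Hence the series of homogeneous polynomials $\Psi(x,\xi)=\sum c_i(t_0,x/\xi)\,\xi^i$ converges for $|x|+R|\xi|<\rho$. It satisfies $\Psi(x+\xi,\xi)=T(\Psi(x,\xi))$ near the origin, because this holds on all the lines $x=N\xi$.

Abbreviate \eqref{eq:T} as $T=(t+a\xi+\cdots,\ \xi+b\xi^2+\cdots)$. The last identity gives $\Psi=(\phi_1(x)+O(\xi),\ \phi_2(x)\xi+O(\xi^2))$, where
$$\frac{d\phi_1}{dx}=a(\phi_1)\phi_2,\qquad \frac{d\phi_2}{dx}=b(\phi_1)\phi_2^2,\qquad \phi_1(0)=t_0,\quad\phi_2(0)=1 .$$
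As $a\ne0$, there is a disc $|x|<\rho'<\rho$, independent of $t_0$, along which $\Psi$ is locally biholomorphic, and whose image under $\phi_1$ contains a disc of fixed radius around $t_0$. For $t_0$ close to $t_*$, the map $T$ is thus conjugate near $(t_*,0)$ to $(x,\xi)\mapsto(x+\xi,\xi)$. So $t_*$ is good, and by connectedness all points of $\mathcal C$ are good.

\emph{The contradiction.} At the simple zero of $J$ we are in case (a) of Lemma \ref{lem:normal}, with $k=\nu=1$ and $k_0=0$. So $(w_1,w_2)=(2,3)$ and $\lambda=5/3$. By \eqref{eq:Ts}, the coefficients of $T^z$ in the variables $(s,\eta)$ are holomorphic at $s=0$. The series converges along a small circle around $s=0$, so by the maximum principle it converges at $s=0$.

The restriction of $T$ to $s=0$ is therefore the time-one map of a holomorphic vector field $V(\eta)\partial_\eta$, with $V=\frac{10}3\eta^2+\cdots$. On $s=0$ the reflection is $\eta\mapsto-\eta$, and it conjugates $T^z$ to $T^{-z}$. So $V$ is even, and $x=\int d\eta/V=-3/(10\eta)+O(\eta)$ is a meromorphic coordinate in which $T$ is $x\mapsto x+1$.

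Write $\iota(s,\eta)=(\tau s+O(s^2),\ \tilde\eta+O(s))$, where $\tau=1-2\eta+\cdots$. By \eqref{eq:normal},
$$\tau^2(1-2\tilde\eta)=1-2\eta,\qquad\tau^3(1-3\tilde\eta)=1-3\eta .$$
These equations give $\chi(\tau)=-6\eta$ and $\chi(1/\tau)=-6\tilde\eta$. Since $T$ sends $\eta$ to $-\tilde\eta$, the function $\tau(x)=1+\frac3{5x}+\cdots$ satisfies \eqref{eq:diff}. This contradicts Lemma \ref{lem:diff}.
\end{proof}

\section{Closing remarks}\label{sec:6}

In the plane, when $\alpha\ne0$, the integral of Theorem \ref{thm:main} is proportional to $L^2-\langle Z',A\rangle$, where $Z'$ is the second focus. This is the integral of Gallavotti and Jauslin for the perpendicular bisector of $ZZ'$, or $L^2$ if $Z'=Z$. By \cite{Zhao}, after a rescaling it is a combination of the planar energy and the energy of a spherical corresponding system. The case $\alpha=0$ is the limit in which $Z'$ goes to infinity. So the projective construction accounts for every planar Kepler-Coulomb billiard which is rationally integrable at a non-zero energy.

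Next, the conformal map $z\mapsto z^2$ sends the Hooke problem at a non-zero energy to a planar Kepler-Coulomb problem with $mE\neq0$, see \cite{TZ1}. Theorem \ref{thm:main} therefore also shows that an arc which is rationally integrable for the Hooke problem at one non-zero energy, and which avoids the center, lies in a centered conic or in a line.

Finally, one would like to have Theorem \ref{thm:main} for local meromorphic integrals and all analytic walls. We have not proved this. The proof of Theorem \ref{thm:an} applies to any analytic wall whose complex continuation reaches a simple zero of $J$ with $K\Delta_0\neq0$, but a general analytic wall need not have such a point. The finite set of energies in Theorem \ref{thm:an} cannot always be empty, by Theorem \ref{thm:exc}. We do not know whether it can be reduced to the roots of $E^2+\kappa m^2$.

\end{document}
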